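\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14.5cm,hcentering]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\fcpx}{\mathbf{F}\mathrm{C}_R}
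\newcommand{\mcpx}{N\text{-}\mathrm{mC}_R}
\newcommand{\bimod}{\mathrm{bgMod}_R}
\newcommand{\cl}[2]{{#1}\text{-}\mathrm{#2}}
\newcommand{\Iab}{I^{\mathrm{ab}}}

\title{Model category structures and the limit page of a spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any commutative ring, we construct right proper cofibrantly generated model structures on filtered complexes, bicomplexes and multicomplexes whose weak equivalences are the morphisms inducing an isomorphism on $E_\infty$. This extends the theorem of Cirici, Egas Santander, Livernet and Whitehouse from finite pages to the whole range $0\le r\le\infty$. The homotopy category is that of bigraded modules. Fibrant objects are described by a bound on the lengths of differentials. We show that such a bound is unavoidable and determine exactly which bounds occur. We also decide two other readings of $r=\infty$: the isomorphisms on the graded pieces of cohomology are the weak equivalences of a model structure, and the isomorphisms on some finite page are not.
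\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A spectral sequence is usually computed for the sake of its limit. The page at which a comparison map becomes an isomorphism is often unknown, and there may be no single page which works in all bidegrees. It is therefore natural to look for a homotopy theory in which only the limit page counts.
\medskip

Consider filtered complexes or bicomplexes of modules over a commutative ring $R$, with no boundedness conditions. For finite $r$, let $\Ee_r$ be the class of $E_r$-quasi-isomorphisms, that is, of morphisms inducing an isomorphism on $E_{r+1}$. Let $\Ee_\infty$ be the class of morphisms inducing an isomorphism on $E_\infty$. Then
\[\Ee_0\subseteq\Ee_1\subseteq\cdots\subseteq\textstyle\bigcup_{r<\infty}\Ee_r\subseteq\Ee_\infty .\]
Many authors reserve the symbol $E_\infty$ for the graded pieces $\Gr H$ of the cohomology. For unbounded filtrations this is a different functor, and it defines one more class, which we denote by $\Gg$.
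\medskip

Cirici, Egas Santander, Livernet and Whitehouse \cite{CELW} proved that, for finite $r$, the class $\Ee_r$ consists of the weak equivalences of a right proper cofibrantly generated model structure on each of the two categories. Fu, Guan, Livernet and Whitehouse \cite{FGLW} extended this to $N$-multicomplexes, for $2\le N\le\infty$. Cirici, Livernet and Whitehouse \cite{CLW} treated the two spectral sequences of a truncated multicomplex simultaneously, and Hu \cite{Hu} compared their structures for different $N$. Brotherston \cite{BrM,BrL} found further choices of fibrations on filtered complexes and bicomplexes, and showed that the resulting structures are left proper, stable and all Quillen equivalent. He also lifted them to filtered algebras. The category of spectral sequences itself is studied in \cite{LW}. All these results concern a fixed finite page. The total model structure of Muro and Roitzheim \cite{MR} on half-plane bicomplexes does see the abutment, but not its filtration. As far as we know, none of the three classes $\Ee_\infty$, $\Gg$ and $\bigcup_{r<\infty}\Ee_r$ has been treated before.

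The arguments for finite $r$ rest on the fact that $E_{r+1}$ commutes with products and with filtered colimits. The functor $E_\infty$ commutes with neither. An infinite product of objects with $E_\infty=0$ can have $E_\infty\neq0$, and so not every object can be fibrant. Making an object fibrant lengthens some of its differentials, and in a colimit this can create new permanent cycles. We next describe how the two effects can be balanced.
\medskip

Let $\sigma(p,n)\ge p$ be an integer for each weight $p$ and degree $n$. We call an object \emph{$\sigma$-short} if every non-zero differential of its spectral sequence which ends in bidegree $(p,n)$ starts in weight at most $\sigma(p,n)$. We call $\sigma$ \emph{admissible} if $\sup_{p\le0}\sigma(p,n)=\infty$ for each $n$. An example is $\sigma(p,n)=|p|$. Our main result is that every admissible $\sigma$ gives the right proper cofibrantly generated model structures of Table~\ref{tab}. Bicomplexes are the case $N=2$.

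\begin{table}[h]\caption{Model structures with weak equivalences $\Ee_\infty$}\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
category&&fibrations\\ \hline
filtered complexes&Theorem \ref{main}&$Z_k(f)$ surjective for all $k$, and $\Ker f$ $\sigma$-short\\
$N$-multicomplexes&Theorem \ref{mainm}&$E_k(f)$ surjective for all $k$, and $\Ker f$ $\sigma$-short
\end{tabular}
\end{table}

In each case $E_\infty$ identifies the homotopy category with the category of bigraded $R$-modules, and mapping spaces are homotopy discrete. In particular, over a non-zero ring these structures are not stable. Theorem~\ref{two} extends the main theorem of \cite{CLW} to pairs of pages of which one or both are infinite. For the class $\Gg$ we obtain left proper cofibrantly generated model structures whose homotopy category is that of complete filtered graded modules (Theorems~\ref{abut} and~\ref{abutm}). In this last case we do not describe the fibrations explicitly.

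One would prefer a canonical model structure for $\Ee_\infty$, proper and with all objects fibrant, as for finite $r$. None exists when $R\ne0$. In \emph{any} model structure with weak equivalences $\Ee_\infty$, the fibrant objects are all $\sigma$-short for some $\sigma$, every such $\sigma$ is admissible, and left properness fails (Theorem~\ref{sharp}). Thus the hypothesis of our main result is necessary as well as sufficient. Moreover, $\bigcup_{r<\infty}\Ee_r$ is not the class of weak equivalences of any model structure (Theorem~\ref{union}), and neither is $\Ee_\infty$ on filtered algebras (Proposition~\ref{alg}).
\medskip

The idea of generating cofibrations by objects which represent cycles and boundaries comes from \cite{CELW}. What is new is the control of cell attachments. We regard the modules $H(A/F_pA)$ as one torsion module over a polynomial ring $R[\tau]$. Then $E_\infty(A)$ is the kernel of $\tau$ on the submodule $U(A)$ of elements divisible by all powers of $\tau$. This is a form of the exact couple description of $E_\infty$ (see \cite{Boardman}), and it is $U$, rather than $E_\infty$, which behaves well. The guiding analogy is with abelian $p$-groups \cite{Fuchs}: $U$ is the first Ulm subgroup, and our object representing permanent cycles corresponds to a generalized Pr\"ufer group.
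\medskip

Section~\ref{s2} sets up notation and tools. Filtered complexes are treated in Section~\ref{s3}, and bicomplexes and multicomplexes in Section~\ref{s4}. The negative results are proved in Section~\ref{s5}.

\subsection*{Notation}
The ground ring $R$ is commutative and unital, and differentials raise degree by one. Bigraded modules, which form the category $\bimod$, are indexed by the weight $p$ and the total degree $n$. So our $E_r^{p,n}$ is the $E_r^{p,n+p}$ of \cite{CELW}. All elements are homogeneous.

\section{Preliminaries}\label{s2}

\subsection{Filtered complexes}
A \emph{filtered complex} is a cochain complex $A$ of $R$-modules with subcomplexes $F_{p-1}A\subseteq F_pA$, for $p\in\ZZ$, whose union is $A$ (see Remark~\ref{nonexh} for the non-exhaustive case). The functor $A\mapsto\bigoplus_pF_pA$ identifies their category $\fcpx$ with that of complexes of graded modules over a polynomial ring on which the variable acts injectively. Hence $\fcpx$ is locally presentable, and limits and filtered colimits are computed on each $F_p$. A morphism is \emph{graded split} if it becomes the inclusion of a direct summand after forgetting differentials. A pushout of such a morphism is graded split, with the same cokernel.

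For $0\le r<\infty$ put $Z_r^{p,n}(A)=F_pA^n\cap d^{-1}(F_{p-r}A)$. Let $\bar Z_r^{p,n}$ and $\bar B_r^{p,n}$ be the images in $\Gr_pA^n$ of $Z_r^{p,n}(A)$ and of $F_pA^n\cap d(F_{p+r-1}A)$. Then
\[E_r(A)=\bar Z_r/\bar B_r\qquad\text{and}\qquad E_\infty(A)=\textstyle\bigcap_r\bar Z_r\big/\bigcup_r\bar B_r .\]
We call $x\in F_pA^n$ a \emph{permanent cycle} if its image lies in every $\bar Z_r^{p,n}$. Its class in $E_\infty^{p,n}(A)$ vanishes if and only if $x\in dA+F_{p-1}A$. We filter $H(A)$ by the images of the $H(F_pA)$. The classes $\Ee_r$, $\Ee_\infty$ and $\Gg$ consist of the morphisms inverted by $E_{r+1}$, $E_\infty$ and $\Gr H$ respectively.

\begin{defi}
A \emph{bound} is a function $\sigma:\ZZ^2\to\ZZ$ with $\sigma(p,n)\ge p$. It is \emph{admissible} if $\sup_{p\le0}\sigma(p,n)=\infty$ for every $n$. A filtered complex $A$ is \emph{$\sigma$-short} if
\[F_pA^n\cap dA\subseteq d(F_{\sigma(p,n)}A)+F_{p-1}A\quad\text{for all }p,n.\]
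\end{defi}

The image of the differential $E_r^{p+r,n-1}\to E_r^{p,n}$ is $\bar B^{p,n}_{r+1}/\bar B^{p,n}_r$. So $A$ is $\sigma$-short exactly when this differential vanishes whenever $p+r>\sigma(p,n)$.

\subsection{Bicomplexes and multicomplexes}
Let $2\le N\le\infty$. An \emph{$N$-multicomplex} is a bigraded module $M$ with maps $d_i:M^{p,n}\to M^{p-i,n+1}$, for $i\ge0$, such that $\sum_{i+j=l}d_id_j=0$ for all $l$ and $d_i=0$ for $i\ge N$. Morphisms preserve bidegrees and commute with the $d_i$. Up to a change of signs this is the category $\mcpx$ of \cite{FGLW}, and for $N=2$ it is the category of bicomplexes of \cite{CELW}. It is a category of graded modules over an algebra, hence locally presentable. The \emph{total complex} is given by
\[F_p\Tot M^n=\prod_{q\le p}M^{q,n},\qquad \Tot M=\bigcup_pF_p\Tot M,\qquad d=\sum_id_i .\]
Every notion defined for filtered complexes is applied to multicomplexes through $\Tot$.

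\subsection{Towers}
A \emph{tower} is a bigraded module $X$ with maps $\tau:X^{p,n}\to X^{p+1,n}$ such that each element is killed by a power of $\tau$. We write $X[\tau^k]=\Ker\tau^k$ and $X^\omega=\bigcap_k\tau^kX$, and we call $X$ \emph{divisible} if $\tau$ is surjective. For a filtered complex $A$ define towers $D(A)\subseteq U(A)\subseteq T(A)$ by
\[T(A)^{p,n}=H^n(A/F_{p-1}A),\qquad U(A)=T(A)^\omega,\qquad D(A)^{p,n}=H^n(A)/F_{p-1}H^n(A).\]
Note that $D(A)$ is divisible and that $D(A)[\tau]=\Gr H(A)$.

The functors $T$ and $E_r$, for finite $r$, commute with filtered colimits both on $\fcpx$ and on $\mcpx$. For the latter, use $\Tot M/F_{p-1}=\bigoplus_{q\ge p}M^{q,*}$. A graded split morphism and its cokernel give a long exact sequence for $T$. Also $T$ inverts $\Ee_0$, by the five lemma and passage to the colimit in $A/F_{p-1}A=\colim_qF_qA/F_{p-1}A$.

\begin{lem}\label{socle}
There is a natural isomorphism $E_\infty(A)\cong U(A)[\tau]$.
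\end{lem}
\begin{proof}
An element of $T(A)^{p,n}$ is killed by $\tau$ if and only if it has a representative $x\in Z_1^{p,n}(A)$. Hence $T(A)[\tau]=\bar Z_1/\bigcup_r\bar B_r$. This element lies in $\tau^kT(A)$ if and only if it has a representative $y$ with $dy\in F_{p-k-1}A$. After changing $y$ by a boundary we have $y-x\in F_{p-1}A$. Thus $T(A)[\tau]\cap\tau^kT(A)=\bar Z_{k+1}/\bigcup_r\bar B_r$. Now intersect over $k$.
\end{proof}

\begin{defi}
A morphism of towers $X\to Y$ is \emph{$\sigma$-pure} if the induced map $(X/\tau^kX)^{m,\nu}\to(Y/\tau^kY)^{m,\nu}$ is injective whenever $\sigma(m-k,\nu+1)\ge m$.
\end{defi}

\begin{lem}\label{chain}
Let $\sigma$ be admissible. Consider a transfinite composition of $\sigma$-pure morphisms $X_\alpha\to X_{\alpha+1}$. At each limit ordinal $\beta$, the map $\colim_{\alpha<\beta}X_\alpha^\omega\to X_\beta^\omega$ is an isomorphism.
\end{lem}
\begin{proof}
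It is injective because filtered colimits are exact. Since $X\mapsto X/\tau^kX$ commutes with colimits, all the maps $X_\alpha\to X_\beta$ are $\sigma$-pure. So if $x\in X_\alpha^{m,\nu}$ maps into $X_\beta^\omega$, then $x\in\tau^kX_\alpha$ for every $k$ with $\sigma(m-k,\nu+1)\ge m$. By admissibility there are infinitely many such $k$, and so $x\in X_\alpha^\omega$.
\end{proof}

\subsection{Model categories}
We use the notation $\cl{I}{inj}$, $\cl{I}{cof}$ and $\cl{I}{cell}$ of \cite{Hovey}. Part (1) below is Kan's theorem \cite[Theorem 2.1.19]{Hovey}. Part (2) is Smith's theorem \cite[Theorem 1.7, Propositions 1.15 and 1.18]{Beke}.

\begin{teo}\label{recog}
Let $\Cc$ be a locally presentable category, $\Ww$ the class of morphisms inverted by some functor on $\Cc$, and $I$ a set of morphisms. There is a cofibrantly generated model structure with weak equivalences $\Ww$ and generating cofibrations $I$ in each of the following cases.
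\begin{enumerate}
\item There is a set $J$ with $\cl{J}{cell}\subseteq\Ww$ and $\cl{I}{inj}=\Ww\cap\cl{J}{inj}$. In this case $J$ is a set of generating trivial cofibrations.
\item The functor is an accessible functor to $\bimod$, we have $\cl{I}{inj}\subseteq\Ww$, and $\Ww\cap\cl{I}{cof}$ is closed under pushouts and transfinite compositions.
\end{enumerate}
\end{teo}

\begin{prop}\label{discrete}
Let $\Cc$ be an additive category with a model structure, whose weak equivalences are the morphisms inverted by an additive functor $\Phi$ to an abelian category $\Aa$. Assume that:
\begin{enumerate}
\item[(a)] $\Phi$ preserves pushouts of cofibrant objects along cofibrations;
\item[(b)] for $X$ cofibrant and $\Gamma\subseteq\Phi X$, some morphism $X\to X'$ induces $\Phi X/\Gamma\cong\Phi X'$.
\end{enumerate}
Then $\Phi:\Ho(\Cc)\to\Aa$ is fully faithful, and the mapping spaces of $\Cc$ are homotopy discrete.
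\end{prop}
\begin{proof}
Let $X$ be cofibrant and $Y$ fibrant and cofibrant. Given $\theta:\Phi X\to\Phi Y$, apply (b) to $X\oplus Y$ and the graph of $-\theta$. This gives $v:X\to Z$ and a weak equivalence $w:Y\to Z$ with $\Phi(w)^{-1}\Phi(v)=\theta$. Hence $\Phi$ is full.

Let $X\oplus X\to CX$ be a cofibration into a cylinder. Given $f,g:X\to Y$ with $\Phi f=\Phi g$, let $w:Y\to Y'$ be its pushout along $(f,g)$. By (a), $\Phi Y'$ is the cokernel of $\Phi f-\Phi g=0$, so $w$ is a weak equivalence. As $wf$ and $wg$ are homotopic, $f=g$ in $\Ho(\Cc)$. Hence $\Phi$ is faithful.

Finally, by (a) the map $X\to CX\sqcup_{X\oplus X}CX$ is a weak equivalence. Applying $\Map(-,Y)$, we find that evaluation from the free loop space of $\Map(X,Y)$ to $\Map(X,Y)$ is a weak equivalence. So all based loop spaces of $\Map(X,Y)$ are contractible.
\end{proof}

\section{Model category structures on filtered complexes}\label{s3}

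Throughout this section $\sigma$ is an admissible bound.

\subsection{Representability of permanent cycles and boundaries}
We describe filtered complexes by bases with weights, $F_m$ being spanned by the basis elements of weight at most $m$. As in \cite{CELW}, $R^n_{(p)}$ has one basis element, of weight $p$ and degree $n$. The complex $\Zz_r(p,n)$ has basis $x$, of weight $p$ and degree $n$, and $dx$, of weight $p-r$. It represents $Z_r^{p,n}$.

\begin{defi}
Let $\Pp(p,n)$ be the filtered complex with basis
\[x_1\text{ of weight }p,\qquad x_k-x_1\ (k\ge2)\text{ of weight }p-1,\qquad dx_k\ (k\ge1)\text{ of weight }p-k,\]
where the $x_k$ have degree $n$. For $s\ge p$ let
\[\Bb^s(p,n)=\Zz_{s-p}(s,n-1)\oplus\bigoplus_{k\ge1}\Zz_{k-1}(p-1,n),\]
and call the generators of the summands $c,u_1,u_2,\dots$. Define
\[\varphi^s=\varphi^s(p,n):\Pp(p,n)\longrightarrow\Bb^s(p,n),\qquad x_k\mapsto dc+u_k .\]
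\end{defi}

\begin{lem}\label{rep}
\leavevmode
\begin{enumerate}
\item A morphism $\Pp(p,n)\to A$ is a sequence $(x_k)_{k\ge1}$ with $x_k\in Z_k^{p,n}(A)$ and $x_k-x_1\in F_{p-1}A$. It has a class $[x_1]\in E_\infty^{p,n}(A)$, and every class arises in this way.
\item The class is zero if and only if the morphism factors through $\varphi^s$ for some $s$, and then it does so for all larger $s$.
\item The morphism $\varphi^s$ is graded split, with cokernel $\Zz_{s-p+1}(s,n-1)$ generated by $c$.
\item The tower $T(\Zz_r(p,n))$ is $R$ in the bidegrees $(m,n)$ with $p-r<m\le p$, with identities between them, and is zero elsewhere. We have $U(\Zz_r(p,n))=0$, and $U(\Pp(p,n))$ is a single copy of $R$ generated by $[x_1]$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) restates the definitions. A factorization gives $x_1=dc+u_1\in dA+F_{p-1}A$. Conversely, if $x_1-dc\in F_{p-1}A$ with $c\in F_sA$, put $u_k=x_k-dc$. This proves (2). For (3), the images of the basis elements of $\Pp(p,n)$, together with $c$ and $u_1$, form another basis with weights of $\Bb^s(p,n)$, and $dc=-u_1$ in the cokernel.

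The first claim of (4) is immediate and implies the second. The tower $T(\Pp(p,n))$ is concentrated in degree $n$. It is zero in weights above $p$, it is $R[x_1]$ in weight $p$, and it is $\bigoplus_{k>p-m}Rx_k$ in weight $m<p$. Below weight $p$ the maps $\tau$ are the inclusions, and every $x_k$ maps to $[x_1]$ in weight $p$. The last claim follows.
\end{proof}

\subsection{Cell attachments}
The following lemma is the key step.

\begin{lem}\label{cell}
Let $s\ge\sigma(p,n)$, and let $i:A\to A'$ be the pushout of $\varphi^s(p,n)$ along a morphism $(x_k)$ with class $\xi\in E_\infty^{p,n}(A)\subseteq U(A)$. Then $T(i)$ is $\sigma$-pure and induces an isomorphism $U(A)/R\xi\cong U(A')$.
\end{lem}
\begin{proof}
Write $i_*=T(i)$ and $C=A'/A=\Zz_{s-p+1}(s,n-1)$. Let $\bar c\in T(C)^{p,n-1}$ be the class of $c$. By Lemma~\ref{rep}, $T(C)$ has basis $\tau^{m-p}\bar c$ for $p\le m\le s$. In $A'$ we have $dc=x_1-u_1$ with $u_1\in F_{p-1}A'$, so the connecting homomorphism sends $\bar c$ to $\xi$. Since $\tau\xi=0$, we get an exact sequence
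\[0\longrightarrow R\xi\longrightarrow T(A)\overset{i_*}{\longrightarrow}T(A')\longrightarrow T(C).\]
Thus $i_*$ is surjective in weights below $p$. Also $R\xi\subseteq\tau^kT(A)$ for all $k$. In weight $m$ we therefore have $\tau^kT(A')=\tau^kT(A)/R\xi$ as soon as $m-k<p$. Intersecting over $k$ gives $U(A')=U(A)/R\xi$.

For purity, note that $c\in F_sA'$ and $dc\in F_pA'$. So $c$ defines a class $\gamma\in T(A')^{p+1,n-1}$ which maps to $\tau\bar c$ and satisfies $\tau^{s-p}\gamma=0$. Suppose that $\sigma(m-k,\nu+1)\ge m$, and that $a\in T(A)^{m,\nu}$ and $a'\in T(A')^{m-k,\nu}$ satisfy $i_*a=\tau^ka'$. The image $\bar a'$ of $a'$ in $T(C)$ is killed by $\tau^k$.

Assume that $\bar a'\ne0$. Then $\nu=n-1$ and $p\le m-k\le s<m$. We cannot have $m-k=p$, as this would give $s\ge\sigma(p,n)\ge m$. Hence $\bar a'$ is the image of $\lambda\tau^{m-k-p-1}\gamma$ for some $\lambda\in R$. This element is killed by $\tau^k$, because $m-p-1\ge s-p$. So we may subtract it from $a'$.

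We may therefore assume that $\bar a'=0$, so that $a'=i_*a''$. Then $a-\tau^ka''\in R\xi\subseteq\tau^kT(A)$, and $a\in\tau^kT(A)$ as required.
\end{proof}

\begin{cor}\label{limit}
Consider a transfinite composition in which each step is a pushout as in Lemma~\ref{cell}, the inclusion of a direct summand, or a morphism in $\Ee_0$. Then $U$ commutes with the colimits taken at limit ordinals.
\end{cor}
\begin{proof}
Each step induces a $\sigma$-pure morphism on $T$, and $T$ commutes with filtered colimits. Apply Lemma~\ref{chain}.
\end{proof}

\subsection{Model category structures}
For $t\ge s\ge p$, let $a$, $c$ and $b$ be the generators of the three complexes in
\[\psi^{s,t}(p,n):\Zz_{t-p}(t,n-1)\longrightarrow\Zz_{s-p}(s,n-1)\oplus\Zz_{t-p+1}(t,n-1),\qquad a\mapsto c+b .\]
This is the pushout of $\varphi^s$ along the constant sequence $x_k=da$. Indeed, the relations $da=dc+u_k$ say that every $u_k$ equals $db$, where $b=a-c$, and hence that $db\in F_{p-1}$.

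\begin{defi}
With $p$ and $n$ ranging over $\ZZ$, let
\begin{align*}
I_\sigma&=\{0\to\Pp(p,n)\}\cup\{\varphi^s(p,n): s\ge\sigma(p,n)\},\\
J_\sigma&=\{0\to\Zz_k(p,n):k\ge0\}\cup\{\psi^{s,t}(p,n):t\ge s\ge\sigma(p,n)\}.
\end{align*}
\end{defi}

\begin{prop}\label{Jinj}
A morphism $f:A\to B$ is $J_\sigma$-injective if and only if $Z_k(f)$ is surjective for all $k\ge0$ and $K=\Ker f$ is $\sigma$-short.
\end{prop}
\begin{proof}
Lifting against the maps $0\to\Zz_k(p,n)$ means that $Z_k(f)$ is surjective. If $f$ is $J_\sigma$-injective, then so is its pullback $K\to0$. Lifting against $\psi^{s,t}$ with $s=\sigma(p,n)$ writes any $da\in F_pK^n$ as $dc+db$ with $c\in F_sK$ and $db\in F_{p-1}K$. So $K$ is $\sigma$-short.

Conversely, a lifting problem against $\psi^{s,t}$ consists of
\[a\in Z_{t-p}^{t,n-1}(A),\qquad c\in Z_{s-p}^{s,n-1}(B),\qquad b\in Z_{t-p+1}^{t,n-1}(B)\qquad\text{with }f(a)=c+b.\]
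Lift $c$ and $b$ to elements $\tilde c$ and $\tilde b$ of the corresponding modules of cycles of $A$. Then $e=a-\tilde c-\tilde b$ lies in $F_tK$, and $de\in F_pK$. Since $K$ is $\sigma$-short, there is $c''\in F_sK$ with $d(e-c'')\in F_{p-1}K$. The pair $(\tilde c+c'',\,\tilde b+e-c'')$ solves the problem.
\end{proof}

\begin{prop}\label{Iinj}
We have $\cl{I_\sigma}{inj}=\Ee_\infty\cap\cl{J_\sigma}{inj}$.
\end{prop}
\begin{proof}
Let $f:A\to B$ be $I_\sigma$-injective. It is $J_\sigma$-injective, because $\psi^{s,t}$ is a pushout of $\varphi^s$ and $\Zz_k(p,n)$ is a summand of an $I_\sigma$-cell complex $\Bb^s(p+1,n)$. By Lemma~\ref{rep}(1), $E_\infty(f)$ is surjective. If the class of $(x_k)$ maps to zero, then $(fx_k)$ factors through $\varphi^s$ for some $s\ge\sigma(p,n)$. A lift shows that $(x_k)$ factors through $\varphi^s$ as well. So $E_\infty(f)$ is injective.

Now let $f\in\Ee_\infty\cap\cl{J_\sigma}{inj}$. Given $y:\Pp(p,n)\to B$, choose $x:\Pp(p,n)\to A$ such that $y-fx$ has class zero. Then $y-fx$ factors through some $\Bb^s(p,n)$. This is a sum of complexes $\Zz_k$, so $y-fx$ lifts to $A$, and hence so does $y$.

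It remains to solve a lifting problem against $\varphi^s$. It consists of $(x_k)$ in $A$ and $c,u_k$ in $B$ with $f(x_k)=dc+u_k$. As $E_\infty(f)$ is injective, we can write $x_1=da+v$ with $v\in F_{p-1}A$ and $a\in F_tA$ for some $t\ge s$. Then $da\in F_pA$, and $b=f(a)-c$ satisfies $db=u_1-f(v)\in F_{p-1}B$. So $(a,c,b)$ is a lifting problem against $\psi^{s,t}$. Let $(c',b')$ be a solution, and put
\[u_k'=x_k-dc'=(x_k-x_1)+v+db'\in F_{p-1}A.\]
We have $du'_k=dx_k\in F_{p-k}A$, $f(c')=c$ and $f(u_k')=u_k$. Thus $c'$ and the $u_k'$ define a lift.
\end{proof}

\begin{prop}\label{Jcell}
We have $\cl{J_\sigma}{cell}\subseteq\Ee_\infty$.
\end{prop}
\begin{proof}
A pushout of $0\to\Zz_k(p,n)$ adds a summand on which $U$ vanishes. A pushout of $\psi^{s,t}$ is a pushout of $\varphi^s$ along a morphism with class zero, so it induces an isomorphism on $U$ by Lemma~\ref{cell}. By Corollary~\ref{limit} and induction, every relative $J_\sigma$-cell complex induces an isomorphism on $U$. It lies in $\Ee_\infty$ by Lemma~\ref{socle}.
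\end{proof}

\begin{lem}\label{leftexact}
Let $g:X\to Y$ have kernel $K$, and suppose that $Z_k(g)$ is surjective for all $k$. Then $0\to E_\infty(K)\to E_\infty(X)\to E_\infty(Y)$ is exact.
\end{lem}
\begin{proof}
Suppose that $x:\Pp(p,n)\to X$ and that $gx$ has class zero. Write $gx=h\varphi^s$ and lift $h$ to $\tilde h:\Bb^s(p,n)\to X$. Then $x-\tilde h\varphi^s$ lands in $K$ and has the same class as $x$. This gives exactness in the middle.

Next suppose that $z\in F_pK^n$ equals $da+v$, with $a\in F_tX$, $t\ge p$ and $v\in F_{p-1}X$. Then $g(a)\in Z_{t-p+1}^{t,n-1}(Y)$. Lift it to $b\in Z_{t-p+1}^{t,n-1}(X)$. We get $z=d(a-b)+(v+db)\in dK+F_{p-1}K$, which gives injectivity.
\end{proof}

\begin{teo}\label{main}
For every admissible bound $\sigma$ there is a right proper cofibrantly generated model structure on $\fcpx$ such that:
\begin{enumerate}
\item the weak equivalences are the morphisms inducing an isomorphism on $E_\infty$;
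\item $f$ is a fibration if and only if $Z_k(f)$ is surjective for all $k\ge0$ and $\Ker f$ is $\sigma$-short;
\item $I_\sigma$ generates the cofibrations and $J_\sigma$ the trivial cofibrations.
\end{enumerate}
In particular, the fibrant objects are exactly the $\sigma$-short ones.
\end{teo}
\begin{proof}
The model structure exists by Theorem~\ref{recog}(1) and Propositions~\ref{Jinj}, \ref{Iinj} and~\ref{Jcell}. Let $f:A\to B$ be a fibration and $w:B'\to B$ any morphism. Lemma~\ref{leftexact} applies to $(f,-w):A\oplus B'\to B$ and shows that $E_\infty$ preserves the pullback $A\times_BB'$. Right properness follows.
\end{proof}

\subsection{The homotopy category}

\begin{teo}\label{ho}
The functor $E_\infty:\fcpx[\Ee_\infty^{-1}]\to\bimod$ is an equivalence of categories, and the mapping spaces of the model structure of Theorem~\ref{main} are homotopy discrete.
\end{teo}
\begin{proof}
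Attaching an $I_\sigma$-cell changes $U$ in one of two ways. Either it adds a summand $R$ killed by $\tau$, or it divides by the submodule generated by the class of the attaching map. Both operations commute with cobase change. By Corollary~\ref{limit} and induction, $U$ preserves pushouts along relative $I_\sigma$-cell complexes, and $\tau U(X)=0$ for every $I_\sigma$-cell complex $X$. Both statements pass to retracts. Hence $U=E_\infty$ on cofibrant objects, and $\Phi=E_\infty$ satisfies condition (a) of Proposition~\ref{discrete}. For (b), attach one cell $\varphi^s$ for each element of $\Gamma$. Finally, a bigraded module is the page $E_\infty$ of a complex with zero differential and split filtration.
\end{proof}

\subsection{The abutment}
Let $\Iab$ consist of the morphisms $0\to R^n_{(p)}$ and
\[\chi^s:R^n_{(p)}\longrightarrow\Zz_{s-p}(s,n-1)\oplus R^n_{(p-1)},\qquad1\mapsto(dc,1),\qquad s\ge\sigma(p,n).\]
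Note that $\chi^s$ is the pushout of $\varphi^s$ along the constant sequence $x_k=1$.

\begin{teo}\label{abut}
There is a left proper cofibrantly generated model structure on $\fcpx$ with weak equivalences $\Gg$ and generating cofibrations $\Iab$. Its mapping spaces are homotopy discrete. Completed cohomology identifies its homotopy category with the category of graded modules with an exhaustive, Hausdorff and complete filtration.
\end{teo}
\begin{proof}
The functor $\Gr H$ is accessible. It inverts $f$ if and only if $D$ does, by the five lemma applied to the modules $F_qH/F_{p-1}H$ and passage to the union over $q$. A morphism $R^n_{(p)}\to A$ is a cycle in $F_pA^n$. Its class $\xi\in\Gr_pH^n(A)$ vanishes exactly when it factors through $\chi^s$ for all large $s$. As in Proposition~\ref{Iinj}, this gives $\cl{\Iab}{inj}\subseteq\Gg$. We claim:
\begin{enumerate}
\item[$(*)$] In a relative $\Iab$-cell complex, a cell $0\to R^n_{(p)}$ adds the summand $D(R^n_{(p)})$ to $D$, a cell $\chi^s$ divides $D$ by $R\xi$, and $D$ commutes with the colimits at limit ordinals.
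\end{enumerate}
Indeed, $D$ is the image of $H$ in $T$, so it commutes with sums and filtered colimits. A pushout of $\chi^s$ is a quasi-isomorphism, since its cokernel is acyclic, and its kernel on $T$ is $R\xi$ by the proof of Lemma~\ref{cell}.

By $(*)$, $D$ preserves pushouts along relative $\Iab$-cell complexes and transfinite compositions of such. The same holds for cofibrations, since a chain of cofibrations is a retract of a chain of relative cell complexes. Theorem~\ref{recog}(2) now gives the model structure. We also obtain left properness and condition (a) of Proposition~\ref{discrete} for $\Phi=D$. For (b), attach cells $\chi^s$ to kill $\Gamma[\tau]$, then the image of $\Gamma[\tau^2]$, and so on.

The tower $D(R^n_{(p)})$ is $R$ in each weight $m\le p$. So every divisible tower is a quotient of a sum of such towers, and by (b) it lies in the essential image of $D$. Finally, $X\mapsto\lim_pX^{p,*}$ is an equivalence from divisible towers to filtered graded modules of the stated kind, and it takes $D(A)$ to the completion of $H(A)$.
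\end{proof}

\begin{rmk}\label{nonexh}
If non-exhaustive filtrations are allowed, the results of this section hold with the same proofs. One replaces $A$ by $\bigcup_pF_pA$ when forming $dA$, $H(A)$ and $T(A)$. This does not change the spectral sequence.
\end{rmk}

\section{Model category structures on bicomplexes and multicomplexes}\label{s4}

We fix $2\le N\le\infty$ and an admissible bound $\sigma$, and transfer the preceding results along $\Tot$.

\subsection{The left adjoint of totalization}
For bicomplexes this adjoint was introduced by Brotherston \cite{BrL}. We describe it using an algebra from \cite[Section 4]{FGLW}. Put $S_l=\sum_{i=1}^{l-1}d_id_{l-i}$. Let $\Lambda$ be the quotient of the free algebra $R\langle d_1,d_2,\dots\rangle$ by the ideal generated by $d_l$ and $S_l$ for $l\ge N$, with the graded derivation $\partial d_l=-S_l$. An $N$-multicomplex is the same as a differential bigraded $\Lambda$-module with differential $d_0$.

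Let $\Lambda_i$ be the part of weight $-i$, so that $\Lambda_0=R$ and $\Lambda_1=Rd_1$. For $i\ge2$ the complex $\Lambda_i$ is contractible (compare \cite{FGLW}). To see this, define $h$ on words by $h(d_1d_jw)=-d_{j+1}w$ and $h(d_jw)=0$ for $j\ge2$. Then $h(S_lw)=-d_lw$ for $l\ge2$, and $h(d_1S_lw)=(d_1d_l-S_{l+1})w$. These two formulas show that $h$ preserves the ideal and that $\partial h+h\partial=1$ on $\Lambda_i$.

For a filtered complex $A$, write $[a]_p$ for the class of $a$ in $A/F_{p-1}A$, placed in weight $p$. Define
\[LA=\Lambda\otimes\bigoplus_pA/F_{p-1}A,\qquad d_0[a]_p=[da]_p-\sum_{i\ge1}d_i[a]_{p+i},\]
and extend $d_0$ by the Leibniz rule. The sum is finite, and $\partial d_l=-S_l$ gives $d_0^2=0$. A morphism $A\to\Tot M$ is a family of maps $g_p:A/F_{p-1}A\to M^{p,*}$ with $\sum_{i\ge0}d_ig_{p+i}=g_pd$. Hence $L$ is left adjoint to $\Tot$.

\begin{lem}\label{unit}
If $F_qA=A$ for some $q$, then the unit $A\to\Tot LA$ lies in $\Ee_0$.
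\end{lem}
\begin{proof}
The weight $p$ part of $LA$ is the finite sum $\bigoplus_{i\ge0}\Lambda_i\otimes A/F_{p+i-1}A$. The terms with $i\ge j$ form a subcomplex for $d_0$, and the successive quotients are the tensor product complexes $\Lambda_j\otimes A/F_{p+j-1}A$. So the subcomplex with $i\ge2$ is acyclic. The quotient by it is the mapping fibre of the surjection $A/F_{p-1}A\to A/F_pA$. The unit induces the canonical quasi-isomorphism from the kernel $\Gr_pA$ to this mapping fibre.
\end{proof}

\begin{lem}\label{transfer}
Let $j:A\to B$ be graded split, with cokernel $C$ such that $F_qC=C$ for some $q$. Let $M\to M'$ be the pushout of $Lj$ along a morphism $LA\to M$. Then $0\to M\to M'\to LC\to0$ is exact, and the canonical map $\Tot M\sqcup_AB\to\Tot M'$ lies in $\Ee_0$. Consequently Lemma~\ref{cell} and Corollary~\ref{limit} hold in $\mcpx$, with $L\varphi^s$ in place of $\varphi^s$.
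\end{lem}
\begin{proof}
The $\Lambda$-module $LA$ depends additively on the underlying filtered graded module of $A$. So $Lj$ is injective with cokernel $LC$, and the same holds for its pushout. The second claim follows from Lemma~\ref{unit} for $C$ and the five lemma on each $\Gr_p$. Therefore $T(M)\to T(M')$ is isomorphic to $T(\Tot M)\to T(\Tot M\sqcup_AB)$. Since $T$ commutes with filtered colimits of multicomplexes, the last claim follows.
\end{proof}

\subsection{Model category structures}

\begin{teo}\label{mainm}
For every admissible bound $\sigma$ there is a right proper cofibrantly generated model structure on $\mcpx$ such that:
\begin{enumerate}
\item the weak equivalences are the morphisms inducing an isomorphism on $E_\infty$;
\item $f$ is a fibration if and only if $E_k(f)$ is surjective for all finite $k\ge0$ and $\Ker f$ is $\sigma$-short;
\item $LI_\sigma$ generates the cofibrations and $LJ_\sigma$ the trivial cofibrations.
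\end{enumerate}
The functor $E_\infty:\Ho(\mcpx)\to\bimod$ is an equivalence, and $(L,\Tot)$ is a Quillen equivalence with the model structure of Theorem~\ref{main}.
\end{teo}
\begin{proof}
By adjunction and Proposition~\ref{Iinj}, $\cl{LI_\sigma}{inj}=\Ee_\infty\cap\cl{LJ_\sigma}{inj}$. By Lemmas~\ref{unit} and~\ref{transfer}, the proof of Proposition~\ref{Jcell} gives $\cl{LJ_\sigma}{cell}\subseteq\Ee_\infty$. So Theorem~\ref{recog}(1) applies. The functor $\Tot$ preserves pullbacks and creates fibrations and weak equivalences, which gives right properness.

The map $Z_0(\Tot f)$ is surjective if and only if $E_0(f)=f$ is. Once $Z_k(\Tot f)$ is surjective, $Z_{k+1}(\Tot f)$ is surjective if and only if $E_{k+1}(f)$ is \cite[Lemma 2.8]{CELW}. So (2) follows from Proposition~\ref{Jinj}.

The same two lemmas make the proof of Theorem~\ref{ho} valid for $LI_\sigma$-cells, a bigraded module being realized by setting all $d_i=0$. Hence $E_\infty$ is an equivalence. The right Quillen functor $\Tot$ preserves weak equivalences and commutes with $E_\infty$, so it induces an equivalence of homotopy categories.
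\end{proof}

\begin{teo}\label{abutm}
Theorem~\ref{abut} holds for $\mcpx$, with generating cofibrations $L\Iab$.
\end{teo}
\begin{proof}
The functor $\Gr H\circ\Tot$ commutes with $\aleph_1$-filtered colimits, and $\cl{L\Iab}{inj}\subseteq\Gg$ by adjunction. So it suffices to prove $(*)$ for $L\Iab$-cells.

First, $D(M)$ contains every divisible subtower of $T(M)$. Indeed, let $\theta_k\in T(M)^{p-k,n}$ satisfy $\tau\theta_{k+1}=\theta_k$ for $k\ge0$. We may inductively choose representatives $y_k$ with $y_{k+1}-y_k\in F_{p-k-1}$. They converge in $\Tot M$ to a cycle representing $\theta_0$. It follows that $U(M)/D(M)$ has no non-zero divisible subtower, since the preimage of one would be divisible. It also follows, by Lemma~\ref{unit}, that $T$, $U$ and $D$ all take the value $D(R^n_{(p)})$ on $LR^n_{(p)}$.

Let $(M_\alpha)$ be a relative $L\Iab$-cell complex. We prove $(*)$ by induction, together with the isomorphism $U(M_\alpha)/D(M_\alpha)\cong U(M_0)/D(M_0)$. At stage $\beta$, let $D'$ be the value of $D(M_\beta)$ predicted by $(*)$. By Lemma~\ref{transfer} and the inductive hypothesis, $D'$ is a divisible subtower of $U(M_\beta)$ with quotient $U(M_0)/D(M_0)$. Hence $D'\subseteq D(M_\beta)$. The image of $D(M_\beta)$ in this quotient is divisible, and so it is zero. Thus $D'=D(M_\beta)$.
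\end{proof}

\subsection{Two spectral sequences}
Let $N$ be finite. Exchanging $d_i$ with $d_{N-1-i}$ and regrading defines an involution $M\mapsto M^{\mathfrak o}$ of $\mcpx$ \cite[Lemma 2.1.6]{CLW}. For bicomplexes it exchanges rows and columns. When $r$ and $r'$ are finite, the following is the model structure of \cite[Theorem 3.1.2]{CLW}, and we follow the method used there of uniting two sets of generators.

\begin{teo}\label{two}
For all $0\le r,r'\le\infty$ there is a right proper cofibrantly generated model structure on $\mcpx$ whose weak equivalences are the morphisms $f$ with $f\in\Ee_r$ and $f^{\mathfrak o}\in\Ee_{r'}$.
\end{teo}
\begin{proof}
For finite $r$, \cite[Theorem 3.16]{CELW} provides a right proper model structure on $\fcpx$ with weak equivalences $\Ee_r$, a set $I(r)$ of generating cofibrations, and generating trivial cofibrations $J(r)=\{0\to\Zz_k(p,n):k\le r\}$. Put $I(\infty)=I_\sigma$ and $J(\infty)=J_\sigma$, and let
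\[I=LI(r)\cup(LI(r'))^{\mathfrak o},\qquad J=LJ(r)\cup(LJ(r'))^{\mathfrak o}.\]
By adjunction, a morphism is $I$-injective if and only if it is a $J$-injective weak equivalence.

The free multicomplex on one generator $x$ is $\Lambda x\oplus\Lambda d_0x$, which is acyclic for $d_0$. The involution preserves free objects, so it is also acyclic for $d_{N-1}$. Hence every free $\Lambda$-module is acyclic for $d_{N-1}$, and in particular $L\Zz_k(p,n)$ is. By Lemma~\ref{transfer}, a pushout of a map in $(LJ(r'))^{\mathfrak o}$ is injective with cokernel of the form $(L\Zz_k(p,n))^{\mathfrak o}$. It therefore lies in $\Ee_0$.

It follows that $\cl{J}{cell}\subseteq\Ee_r$. For finite $r$, the remaining cells add summands with $E_{r+1}=0$, and $E_{r+1}$ commutes with filtered colimits. For $r=\infty$, argue as in Proposition~\ref{Jcell}, using that Corollary~\ref{limit} allows steps in $\Ee_0$. By symmetry, every relative $J$-cell complex is a weak equivalence, and Theorem~\ref{recog}(1) applies. Right properness is inherited from $\fcpx$ through $\Tot$ and $\Tot\circ(-)^{\mathfrak o}$.
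\end{proof}

\section{Obstructions to model category structures}\label{s5}

In this section $R\ne0$, and $\Cc$ is $\fcpx$ or $\mcpx$. In the first case $L$ and $\Tot$ stand for the identity. Let $S(p,n)\in\Cc$ be the object with $\Tot S(p,n)=R^n_{(p)}$. Model structures are not assumed to be cofibrantly generated.

\begin{lem}\label{survive}
Consider a model structure on $\Cc$ whose weak equivalences lie in $\Ee_\infty$. Let $L\Zz_r(p,n)\to Y$ be a trivial cofibration, corresponding to $y\in Z_r^{p,n}(\Tot Y)$. Then $y\notin d\Tot Y+F_{p-1}\Tot Y$.
\end{lem}
\begin{proof}
Push out along the morphism $L\Zz_r(p,n)\to S(p,n)$ corresponding to $1$. The result $S(p,n)\to Y'$ is a trivial cofibration, so the image of $1$ is non-zero in $E_\infty^{p,n}(Y')$. But this image is also the image of $y$.
\end{proof}

\begin{teo}\label{sharp}
Consider any model structure on $\Cc$ with weak equivalences $\Ee_\infty$.
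\begin{enumerate}
\item There is a bound $\sigma$ such that all fibrant objects are $\sigma$-short.
\item Every bound with this property is admissible.
\item The class of fibrant objects is not invariant under all translations of weights. In particular, not every object is fibrant.
\item The model structure is not left proper.
\end{enumerate}
\end{teo}
\begin{proof}
(1) The homotopy category depends only on the weak equivalences. By Theorems~\ref{ho} and~\ref{mainm}, $E_\infty:\Ho(\Cc)\to\bimod$ is an equivalence, and so it preserves products. A product of fibrant objects is also a product in $\Ho(\Cc)$. Hence $E_\infty$ commutes with products of fibrant objects.

Suppose that no value of $\sigma(p,n)$ works. For each $s\ge p$ choose a fibrant $Y_s$ and a boundary $y_s\in F_p\Tot Y_s^n$ which is not in $dF_s+F_{p-1}$. Then $(y_s)_s$ is a cycle in $F_p\Tot\prod_sY_s$ whose class vanishes in each $E_\infty(Y_s)$. Its class is therefore zero, so it lies in $dF_t+F_{p-1}$ for some $t\ge p$. Projecting to $Y_t$ gives a contradiction.

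(2) Suppose that $\sigma(p,n)<m$ for all $p\le0$, so that $m>0$. Choose a trivial cofibration $L\Zz_m(m,n-1)\to Y$ with $Y$ fibrant. It corresponds to some $y\in F_m\Tot Y$ with $dy\in F_0$. If $y'\equiv y$ modulo $F_{m-1}$ and $dy'\in F_p$ with $p\le0$, then shortness gives $c\in F_{m-1}$ with $d(y'-c)\in F_{p-1}$. By induction, $y$ is a permanent cycle. Since $E_\infty(Y)=0$, this contradicts Lemma~\ref{survive}.

(3) Otherwise all fibrant objects would be short for the bound $(p,n)\mapsto\sigma(0,n)+p$, which is not admissible.

(4) The constant sequence gives a morphism $w:\Pp(p,n)\to R^n_{(p)}$ in $\Ee_\infty$, and $Lw\in\Ee_\infty$ by Lemma~\ref{unit}. Factor $L\varphi^p$ as a cofibration $L\Pp(p,n)\to B$ followed by a weak equivalence, so that $E_\infty(B)=0$. Let $B'$ be the pushout of this cofibration and $Lw$. Left properness would give $E_\infty(B')=0$.

The map $R^n_{(p)}\to R^n_{(p-1)}$ given by $1\mapsto1$ and the map $\Bb^p(p,n)\to R^n_{(p-1)}$ given by $c\mapsto0$ and $u_k\mapsto1$ agree on $\Pp(p,n)$. They induce a morphism $B'\to S(p-1,n)$. It sends the cycle $x\in F_p\Tot B'$ coming from the generator of $R^n_{(p)}$ to $1$. But using $E_\infty(B')=0$ in weights $p$ and $p-1$, we find $x\in d\Tot B'+F_{p-2}\Tot B'$. So $x$ is sent to $0$, a contradiction.
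\end{proof}

\begin{teo}\label{union}
No model structure on $\Cc$ has $\bigcup_{r<\infty}\Ee_r$ as its class of weak equivalences.
\end{teo}
\begin{proof}
Suppose that one does. Each $L\Zz_r(0,0)\to0$ is a weak equivalence. Factor it as a trivial cofibration $L\Zz_r(0,0)\to Y_r$ followed by a trivial fibration. Then $\prod_rY_r\to0$ is a trivial fibration, so $E_k(\prod_rY_r)=0$ for some finite $k$. Since $Y_k$ is a retract of the product, $E_k(Y_k)=0$. This contradicts Lemma~\ref{survive} for $r=k$.
\end{proof}

For finite $r$, filtered differential graded algebras have a model structure with weak equivalences $\Ee_r$ \cite{BrM}. This does not extend to the limit page.

\begin{prop}\label{alg}
The category of $\ZZ$-filtered differential graded $R$-algebras has no model structure with weak equivalences $\Ee_\infty$. The same holds for commutative algebras.
\end{prop}
\begin{proof}
Suppose that there is one. Let $A=R[t,t^{-1}]$, with $t^p$ of weight $p$ and degree $0$. For $j\ge1$ let $A_j=A\oplus(A\otimes\Zz_j(0,0))$ be the square-zero extension. Factor the weak equivalence $A_j\to A$ as a trivial cofibration $A_j\to Y_j$ followed by a trivial fibration, with kernel $K_j$. As filtered complexes, $Y_j=A\oplus K_j$. The fibre product of all the $Y_j$ over $A$ maps to $A$ by a trivial fibration, so $E_\infty(\prod_jK_j)=0$.

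As in Theorem~\ref{sharp}(1), there is therefore a $j$ such that every cycle in $F_0K_j^1$ lies in $dF_{j-1}+F_{-1}$. Multiplying by $t^p$, every cycle in $F_pK_j^1$ lies in $dF_{p+j-1}+F_{p-1}$. Apply this for $p\le-j$. As in Theorem~\ref{sharp}(2), the image in $K_j$ of the generator of $\Zz_j(0,0)$ is a permanent cycle, and so it lies in $dK_j+F_{-1}K_j$. Now push out $A_j\to Y_j$ along $A_j\to A\oplus(A\otimes R^0_{(0)})$. The resulting trivial cofibration kills the non-zero class of the generator of $R^0_{(0)}$ in $E_\infty$, a contradiction.
\end{proof}

\begin{thebibliography}{CELW20}

\bibitem[Bek00]{Beke}
T.~Beke.
\newblock Sheafifiable homotopy model categories.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 129:447--475, 2000.

\bibitem[Boa99]{Boardman}
J.~M. Boardman.
\newblock Conditionally convergent spectral sequences.
\newblock {\em Contemp. Math.}, 239:49--84, 1999.

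\bibitem[Bro24a]{BrM}
J.~A. Brotherston.
\newblock Monoidal model structures on filtered chain complexes relating to spectral sequences.
\newblock arXiv:2402.09207.

\bibitem[Bro24b]{BrL}
J.~A. Brotherston.
\newblock A distributive lattice of model structures relating to spectral sequences.
\newblock arXiv:2402.09893.

\bibitem[CELW20]{CELW}
J.~Cirici, D.~Egas~Santander, M.~Livernet, and S.~Whitehouse.
\newblock Model category structures and spectral sequences.
\newblock {\em Proc. Roy. Soc. Edinburgh Sect. A}, 150, 2020.
\newblock Numbering as in arXiv:1805.00374v1.

\bibitem[CLW25]{CLW}
J.~Cirici, M.~Livernet, and S.~Whitehouse.
\newblock Model category structures on truncated multicomplexes for complex geometry.
\newblock arXiv:2501.13509.

\bibitem[FGLW22]{FGLW}
X.~Fu, A.~Guan, M.~Livernet, and S.~Whitehouse.
\newblock Model category structures on multicomplexes.
\newblock {\em Topology Appl.}, 316:108104, 2022.

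\bibitem[Fuc73]{Fuchs}
L.~Fuchs.
\newblock {\em Infinite abelian groups, Vol. II}.
\newblock Academic Press, 1973.

\bibitem[Hov99]{Hovey}
M.~Hovey.
\newblock {\em Model categories}.
\newblock Mathematical Surveys and Monographs 63. American Mathematical Society, 1999.

\bibitem[Hu26]{Hu}
J.~Hu.
\newblock Quillen equivalences for truncated multicomplexes.
\newblock arXiv:2608.07227.

\bibitem[LW22]{LW}
M.~Livernet and S.~Whitehouse.
\newblock Homotopy theory of spectral sequences.
\newblock arXiv:2207.02156.

\bibitem[MR18]{MR}
F.~Muro and C.~Roitzheim.
\newblock Homotopy theory of bicomplexes.
\newblock arXiv:1802.07610.

\end{thebibliography}

\end{document}
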